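\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\E}{\mathscr E}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\f}{\varphi}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Engel identities with positive probability]{On groups satisfying an Engel identity\\ with positive probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite groups; profinite groups; Engel condition; Engel sink; Fitting subgroup; probabilistic identity}
\subjclass[2020]{20F45, 20P05, 20D25, 20E18}

\begin{abstract}
Let $\pr_n(G,g)$ be the probability that two random elements $x,y$ of a finite or profinite group $G$ satisfy $[...[[x,y],y],\dots,y]=g$, with $n$ copies of $y$. We prove that $\pr_n(G,g)\leq |G:F(G)|^{-c}$ for every finite group $G$, where $F(G)$ is the Fitting subgroup and $c>0$ depends only on $n$. This is a probabilistic form of Zorn's theorem; the case $n=1$ is due to Guralnick and Robinson.

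We then prove that a profinite group with $\pr_2(G,g)>0$ is virtually nilpotent. This settles the Larsen--Shalev conjecture on probabilistic identities for the $2$-Engel word. For arbitrary $n$ the same conclusion is obtained for finitely generated pro-$p$ groups with $p>n$.
\end{abstract}
\maketitle

\section{Introduction}

Commutators in this paper are left-normed, with $[x,y]=x^{-1}y^{-1}xy$. The Engel words are defined by $[x,\,{}_0y]=x$ and $[x,\,{}_{n+1}y]=[[x,\,{}_ny],y]$. Zorn's theorem says that a finite group satisfying an identity $[x,\,{}_ny]=1$ is nilpotent, and a profinite group satisfying it is locally nilpotent by the theorem of Wilson and Zelmanov \cite{wz}. We are interested in what remains of these theorems when the identity holds only for a positive proportion of pairs.

\begin{definition*}
For a finite or profinite group $G$, an element $g\in G$, and $n\geq1$, let $\pr_n(G,g)$ be the normalized Haar measure of the set $\{(x,y)\in G\times G\mid [x,\,{}_ny]=g\}$.
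\end{definition*}

The number $\pr_1(G,1)$ is the commuting probability, which is well understood. P.~M.~Neumann \cite{pn} described the finite groups in which it is bounded away from zero, and the following two theorems are the models for our results.

\begin{theorem}[Guralnick and Robinson \cite{gr}]\label{t-gr}
For every finite group $G$ we have $\pr_1(G,1)\leq |G:F(G)|^{-1/2}$.
\end{theorem}

\begin{theorem}[L\'evai and Pyber \cite{lp}]\label{t-lp}
A profinite group $G$ with $\pr_1(G,1)>0$ has an open abelian subgroup.
\end{theorem}

A non-trivial word is a \emph{probabilistic identity} of a residually finite group if it vanishes with positive probability on the profinite completion. Larsen and Shalev \cite[Problem~3.1]{ls16} asked whether a finitely generated residually finite group with a probabilistic identity must satisfy an identity; the affirmative answer is now called the Larsen--Shalev conjecture. It holds for linear groups \cite{ls16} and for the words $[x_1,\dots,x_k]$ (Shalev \cite{sh}; see also Eberhard and Shumyatsky \cite{es}).

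Much less was known about Engel words. Delizia, Jezernik, Moravec, and Nicotera \cite{djmn} showed that for finite groups $\pr_2(G,1)$ is either $1$ or bounded away from $1$, and that it controls the multiplicities of the non-abelian composition factors. De las Heras, Toti, and Vannacci \cite{htv} proved that $\pr_n(G,g)=0$ if a profinite group $G$ maps onto $C_p\wr C_{p^k}$ for every $k$, and asked whether it suffices to have these groups as sections. Putignano and Vannacci \cite[\S\,1.1]{pv} recently pointed out that the Larsen--Shalev conjecture was open already for $[x,y,y]$.

Our first result extends Theorem~\ref{t-gr} to all Engel words. As far as we know, no bound for $|G:F(G)|$ in terms of $\pr_n(G,1)$ was available for any $n\geq2$.

\begin{theorem}\label{t-main}
For every $n\geq1$ there is $c=c(n)>0$ such that
$$\pr_n(G,g)\leq |G:F(G)|^{-c}$$
for every finite group $G$ and every $g\in G$.
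\end{theorem}

It follows that if $G$ is profinite and $\pr_n(G,g)>0$, then the largest normal pronilpotent subgroup, again denoted by $F(G)$, is open. For $n=2$ we obtain an analogue of Theorem~\ref{t-lp}.

\begin{theorem}\label{t-two}
Let $G$ be a profinite group such that $\pr_2(G,g)>0$ for some $g\in G$. Then $G$ has an open normal subgroup that is nilpotent of class at most~$6$.
\end{theorem}

Thus a residually finite group with the probabilistic identity $[x,y,y]$ satisfies an identity $[x_1^e,\dots,x_7^e]=1$. This proves the Larsen--Shalev conjecture for the $2$-Engel word, and finite generation is not needed. For longer Engel words we can handle all but finitely many primes. A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$.

\begin{theorem}\label{t-long}
Let $G$ be a profinite group such that $\pr_n(G,g)>0$ for some $g\in G$, and let $m=|G:F(G)|$. Then $G$ has an open normal pronilpotent subgroup $N$ with the following properties.
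\begin{itemize}
\item[\rm (a)] For some $(m,n)$-bounded $k$, the Sylow $p$-subgroups of $N$ with $p>k$ are nilpotent of class at most $k$.
\item[\rm (b)] If $G$ is finitely generated, then the Sylow $p$-subgroup of $N$ is nilpotent for every prime $p>n$ not dividing $m$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c-prop}
Let $G$ be a pro-$p$ group with $\pr_n(G,g)>0$. If $G$ is finitely generated and $p>n$, or if $p$ is large enough in terms of $n$, then $G$ is virtually nilpotent.
\end{corollary}

A virtually nilpotent group cannot have all the groups $C_p\wr C_{p^k}$ as sections. So the question in \cite{htv} has a positive answer for $n=2$, and for every $n$ in the classes of groups named in Corollary~\ref{c-prop}.

The proof of Theorem~\ref{t-main} is based on Engel sinks, introduced by Khukhro and Shumyatsky \cite{ks18}, and follows the scheme of their paper \cite{ks20}. There the sink of an element $y$ in an abelian section $V$ is identified with a coprime commutator subgroup, a group whose elements have small sinks in $V$ is shown to act as a small group, and this bounds a factor of the Fitting series. Our hypothesis says nothing about individual sinks, so two new steps are required. We show that a large sink of $y$ in $V$ makes a solution of $[x,\,{}_ny]=g$ unlikely to lift through $V$, whatever $x$ may be. We then count the elements with small sinks. The classification of finite simple groups is used for non-abelian chief factors.

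The form of the bound in Theorem~\ref{t-main} is best possible, since $\pr_n(G,1)\geq 1/(q-1)=|G:F(G)|^{-1}$ for $G=\mathrm{AGL}_1(q)$. Our proof gives no explicit value of $c(n)$. For $n\geq3$ we do not settle the Larsen--Shalev conjecture: the primes excluded in Theorem~\ref{t-long}(b) remain to be dealt with.

After the preliminaries in \S\,\ref{s-p}, we treat a single chief factor in \S\,\ref{s-chief} and prove Theorem~\ref{t-main} in \S\,\ref{s-fit}. Theorems~\ref{t-two} and~\ref{t-long} are proved in \S\,\ref{s-two} and \S\,\ref{s-long}.

\section{Preliminaries}\label{s-p}

Abelian sections are written additively and operators act on the right, so that $[v,y]=v(y-1)$. We write $y_p$ and $y_{p'}$ for the $p$-part and the $p'$-part of an element $y$, and $F_2(G)$ for the inverse image of $F(G/F(G))$.

A left Engel sink of $y$ is a set that contains, for each $x$, all but finitely many terms of the sequence $[x,\,{}_ky]$. If $y$ acts on a finite abelian group $V$, then its smallest left Engel sink in $V\langle y\rangle$ is
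$$\E_V(y)=\bigcap\nolimits_k V(y-1)^k.$$
The next observation is taken from \cite[Lemmas~2.8 and 5.3]{ks20}.

\begin{lemma}\label{l-sink}
If $V$ is a finite elementary abelian $p$-group, then $\E_V(y)=[V,y_{p'}]$.
\end{lemma}

\begin{proof}
We have $(y-1)^{p^k}=y^{p^k}-1$, and $\langle y^{p^k}\rangle=\langle y_{p'}\rangle$ for large $k$.
\end{proof}

Let $V$ be an abelian normal subgroup of a group containing $x$ and $y$. Put $x_i=[x,\,{}_iy]$, and define $\delta_i=\delta_i(u,v)\in V$ for $u,v\in V$ by
$$[xu,\,{}_i\,yv]=x_i\,\delta_i(u,v).$$

\begin{lemma}\label{l-der}
We have $\delta_0=u$ and
\begin{equation}\label{e-rec}
\delta_{i+1}=\delta_i(y-x_{i+1})+v(1-x_ix_{i+1}).
\end{equation}
Thus $\delta_i\colon V\oplus V\to V$ is a homomorphism depending only on the automorphisms of $V$ induced by $x$ and $y$. Its image contains $V(1-x_i)$.
\end{lemma}

\begin{proof}
The identity $yx_ix_{i+1}=x_iy$, applied to the pair $xu,yv$, gives $vx_ix_{i+1}+\delta_ix_{i+1}+\delta_{i+1}=\delta_iy+v$. Conjugating $x$ and $y$ by $w\in V$ gives $\delta_i(w(1-x),w(1-y))=w(1-x_i)$.
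\end{proof}

We need two results on simple groups.

\begin{theorem}[{Larsen and Shalev \cite[Theorem~4.5]{ls18}}]\label{t-ls}
For every non-trivial word $w$ in $d$ variables there are $C,\varepsilon>0$ such that, for every non-abelian finite simple group $S$ with $|S|\geq C$ and all $g_1,\dots,g_d,g\in\Aut S$, the equation $w(s_1g_1,\dots,s_dg_d)=g$ has at most $|S|^{d-\varepsilon}$ solutions in $S^d$.
\end{theorem}

\begin{theorem}[{Glauberman and Thompson; \cite[Theorem~X.8.13]{hb}}]\label{t-gt}
Let $P\neq1$ be a Sylow $p$-subgroup of a non-abelian finite simple group $S$, where $p\geq5$. Then $N_S(P)/C_S(P)$ is not a $p$-group.
\end{theorem}

By the P\'alfy--Wolf theorem \cite[Theorem~3.5]{mw}, a soluble group acting faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$. We use it in the following form.

\begin{lemma}\label{l-pw}
Let $G$ be a finite group, and let $V_1,\dots,V_r$ be the factors below $F(G)$ of a chief series passing through $F(G)$. Let $H_0\geq F(G)$ be a soluble normal subgroup, and put $H_i=C_{H_{i-1}}(V_i)$. Then $|H_{i-1}:H_i|\leq|V_i|^{9/4}$ and $H_r=F(G)$.
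\end{lemma}

\begin{proof}
The inequality holds because $H_{i-1}$ acts completely reducibly on $V_i$ by Clifford's theorem. Clearly $F(G)\leq H_r$. A chief factor $K/F(G)$ with $K\leq H_r$ would be abelian, and then $K$ would be nilpotent, which is impossible.
\end{proof}

Let $\nu(G)$ be the product of the orders of the non-abelian factors in a chief series of~$G$.

\begin{lemma}\label{l-ord}
For every finite group $G$ we have $|G|\leq(\nu(G)|F(G)|)^4$.
\end{lemma}

\begin{proof}
The soluble radical has order at most $|F(G)|^{13/4}$ by Lemma~\ref{l-pw}. So we may assume that it is trivial.

Every finite group $X$ has a soluble subgroup of order at least $|X|/\nu(X)$. To see this, take a minimal normal subgroup $M$ and use induction. If $M$ is abelian, pass to $X/M$. Otherwise pass to the normalizer of a non-trivial Sylow subgroup of $M$, which is a proper subgroup mapping onto $X/M$.

Let $H$ be such a subgroup of $G$, and let $S_1,\dots,S_k$ be the simple factors of the socle. The soluble permutation group induced by $H$ on these factors has order at most $24^{(k-1)/3}\leq3^k$ by \cite{dix}. The kernel embeds in $\prod\Aut S_j$, and $|\Aut S_j|\leq|S_j|^2$ since $S_j$ is $2$-generated. Hence $|H|\leq\nu(G)^3$.
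\end{proof}

The last lemma combines three theorems on Lie algebras.

\begin{lemma}\label{l-lie}
Let $L$ be a $\mathbb Z/m\mathbb Z$-graded Lie algebra over a field of characteristic $p>n$ such that $[a,\,{}_nb]=0$ for all $a\in L$ and all homogeneous $b\in L$.
\begin{itemize}
\item[\rm (a)] If $L$ is generated by $d$ homogeneous elements, then it is nilpotent of $(d,m,n,p)$-bounded class.
\item[\rm (b)] There is an $(m,n)$-bounded $k$ such that if $p>k$, then $L$ is nilpotent of class at most $k$.
\end{itemize}
\end{lemma}

\begin{proof}
In characteristic $p>n$ or $0$ the hypothesis is equivalent to its linearization. So it suffices to consider the relatively free graded algebras, over the prime field, defined by these multilinear identities. An algebra graded by a finite group satisfies a polynomial identity if its zero component does (Bahturin and Zaicev \cite{bz}), and here that component is $n$-Engel. A finitely generated Lie algebra with a polynomial identity is nilpotent if all commutators in the generators are ad-nilpotent (Zelmanov \cite[Theorem~1.1]{z17}). This proves (a), in characteristic $0$ as well.

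Any two elements lie in a subalgebra with $2m$ homogeneous generators. Hence the relatively free algebra of countable rank over $\mathbb Q$ satisfies an ordinary Engel identity. In characteristic $0$ this implies nilpotency (Zelmanov \cite{z88}). The deduction of the nilpotency identities from the linearized hypothesis involves only finitely many denominators, and (b) follows.
\end{proof}

\section{Lifting solutions through a chief factor}\label{s-chief}

If $x$ and $y$ commute, then $\delta_n(u,0)=u(y-1)^n$, so the image of $\delta_n$ contains $\E_V(y)$. In general $\delta_n(u,0)$ can vanish identically while the sink is large. For example, this happens when $n=2$, $y^2=1$, and $y^x=-y$ in odd characteristic. The following key proposition shows that the second variable makes up for this.

\begin{prop}\label{p-rank}
For every $n\geq1$ and $\varepsilon>0$ there is $\eta>0$ with the following property. If $x,y$ are automorphisms of a finite elementary abelian group $V$ and $\dim\E_V(y)\geq\varepsilon\dim V$, then $\delta_n$ has rank at least $\eta\dim V$. In particular, $\delta_n=0$ implies $\E_V(y)=0$.
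\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of triples $(V,x,y)$ satisfying the hypothesis, with $d=\dim V>0$, along which $\delta_n$ has rank $o(d)$. All the objects below depend on the term of this sequence. For subspaces $A,B$ we write $A\preceq B$ if $\dim (A+B)/B=o(d)$. This relation is transitive and is compatible with sums and with linear maps. If $A\preceq B$ and $\dim B\leq\dim A+o(d)$, then $B\preceq A$.

Let $U_k=\ker(y-1)^k$. Passing to a subsequence, we may assume that $\dim U_k/d$ has a limit $\theta_k$ for every fixed $k$. Since $U_k\cap\E_V(y)=0$, we have $\theta:=\lim_k\theta_k\leq1-\varepsilon$. Put $U=U_\kappa$, where $\kappa$ tends to infinity along the sequence so slowly that $\dim U/d\to\theta$. The codimension of $U+V(1-y)$ is the number of unipotent Jordan blocks of $y$ of size greater than $\kappa$, which is at most $d/\kappa$. Hence
\begin{equation}\label{e-cov}
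V\preceq U+V(1-y).
\end{equation}

Let $T_i=\{\delta_i(u,v)\mid u\in V,\ v\in U\}$. We prove by downward induction on $i$ that
\begin{equation}\label{e-ind}
T_i\preceq U\quad\text{and}\quad Ux_i\preceq U\qquad(0\leq i\leq n).
\end{equation}
As $T_0=V$ and $\theta<1$, this will be a contradiction. For $i=n$ both statements hold because $T_n$ and $V(1-x_n)$ lie in the image of $\delta_n$.

Assume \eqref{e-ind} for $i+1$, and put $z=y^{x_i}=yx_{i+1}^{-1}$. Comparing dimensions gives $U\preceq Ux_{i+1}$, so that $Uz=Ux_{i+1}^{-1}\preceq U$. Therefore the subspace $W=(U+T_{i+1})x_{i+1}^{-1}$ satisfies $W\preceq U$. By \eqref{e-rec},
\begin{equation}\label{e-key}
vx_i+\delta_i(1-z)=(v-\delta_{i+1})x_{i+1}^{-1}\in W\qquad\text{for }u\in V,\ v\in U.
\end{equation}
In particular, $Ux_i\subseteq W+V(1-z)$. Applying $x_i$ to \eqref{e-cov}, we obtain
$$V\preceq Ux_i+V(1-z)\preceq U+V(1-z).$$
Thus the map $V\to V/U$ induced by $1-z$ has cokernel of dimension $o(d)$, and its kernel $U'$ has dimension $\dim U+o(d)$. Since $Uz\preceq U$, we have $U\preceq U'$, and so $U'\preceq U$. Consequently, for any subspace $A$,
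\begin{equation}\label{e-canc}
A(1-z)\preceq U\quad\text{implies}\quad A\preceq U.
\end{equation}

For fixed $k$ we have $U_kx_i(1-z)^k=0$, and $k$ applications of \eqref{e-canc} give $U_kx_i\preceq U$. Hence the upper limit of $\frac1d\dim(Ux_i+U)/U$ is at most $\theta-\theta_k$. As $k$ is arbitrary, $Ux_i\preceq U$. Now \eqref{e-key} gives $T_i(1-z)\subseteq W+Ux_i\preceq U$, and $T_i\preceq U$ by \eqref{e-canc}.
\end{proof}

We call an abelian chief factor $V$ \emph{wide} for $y$ if $\dim\E_V(y)\geq\frac1{200}\dim V$.

\begin{prop}\label{p-chief}
For every $n$ there is $b>0$ with the following property. Let $G$ be a finite group, $x,y,g\in G$, and let $V$ be a minimal normal subgroup that is either non-abelian or wide for $y$. Then the proportion of pairs $u,v\in V$ with $[xu,\,{}_n\,yv]=g$ is at most $|V|^{-b}$.
\end{prop}

\begin{proof}
The abelian case is immediate from Proposition~\ref{p-rank}. Let $V=S^k$ with $S$ non-abelian simple. We split the equation into independent coordinate equations, as in \cite{bors,ls18}.

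We may work in $\Aut V$, regarded as the group of monomial $k\times k$ matrices with entries in $\Aut S$. For random $u,v$, the $2k$ entries of $xu$ and $yv$ are independent variables, each uniform on a coset of $S$. Let $l$ be the length of the reduced word $[x,\,{}_ny]$. The entries of $[xu,\,{}_n\,yv]$ are words $w_1,\dots,w_k$ of length $l$ in these variables. They are non-trivial, since forgetting the indices turns each of them into the Engel word. Every variable occurs in at most $l$ of the $w_j$. So among any $t$ of these words we can choose at least $t/l^2$ having pairwise disjoint sets of variables.

Up to renaming variables there are only $n$-boundedly many possibilities for $w_j$. By Theorem~\ref{t-ls} there are $C,\varepsilon>0$ depending only on $n$ such that for $|S|\geq C$ the required proportion is at most $|S|^{-\varepsilon k/l^2}$.

Now let $|S|<C$, and let $t$ be the number of the $w_j$ that are not constant on the given cosets. Such a word takes any given value with probability at most $1-C^{-l}$. So the required proportion is at most $(1-C^{-l})^{t/l^2}$, and it suffices to show that $t\geq\eta k$ for some $\eta=\eta(n)>0$.

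By Burnside's $p^aq^b$-theorem, $S$ has a non-trivial Sylow $p$-subgroup $P$ with $p\geq5$. By Theorem~\ref{t-gt}, for some $q\neq p$ a Sylow $q$-subgroup $Q$ of $N_S(P)$ acts non-trivially on $P$, and hence on $\bar P=P/\Phi(P)$. Put $\bar Q=Q/\Phi(Q)$. By the Frattini argument, applied twice, every coset of $S$ in $\Aut S$ contains an element normalizing both $P$ and $Q$. Changing $x,y$ within their cosets of $V$, we may assume that all their entries normalize $P$ and $Q$.

Suppose that $\alpha\in\Aut S$ normalizes $P$ and $Q$. We claim that some element of $\alpha Q$ has a non-zero sink in $\bar P$ or in $\bar Q$. Indeed, if $\E_{\bar Q}(\alpha)=0$, then $\alpha_{q'}$ centralizes $Q$ by Lemma~\ref{l-sink}, so $Q\langle\alpha\rangle$ is nilpotent. The elements of this group that induce $p$-elements on $\bar P$ then form a subgroup. It does not contain $Q$, so it does not contain the coset $\alpha Q$, and the claim follows.

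For each cycle of the permutation underlying $y$, apply the claim to the product $\alpha$ of the entries along the cycle, and multiply the last entry by the resulting element of $Q$. If the cycle has length $r$, then $y^r$ now has a non-zero sink in each of the $r$ corresponding summands of $\bar P^k$, or in each of those of $\bar Q^k$. The sink of $y^r$ is contained in that of $y$, because $y-1$ divides $y^r-1$. Hence for one of the modules $A=\bar P^k$, $A=\bar Q^k$ we have
$$\dim\E_A(y)\geq \frac k2\geq\frac{\dim A}{2\log_2C}.$$
By Proposition~\ref{p-rank}, the map $\delta_n$ for $A$ has rank at least $\eta\dim A$ with $\eta=\eta(n)>0$. So at least $\eta k$ of its $k$ components are non-zero. A constant word $w_j$ gives a zero component, whence $t\geq\eta k$.
\end{proof}

\section{Bounding the index of the Fitting subgroup}\label{s-fit}

In \cite[Lemma~2.4]{ks20} a coprime group of automorphisms of $V$ is bounded when all the subgroups $[V,g]$ are small. Here that role is played by a counting lemma. Its last step adapts an entropy argument used for the weights of transitive codes by Rao and Sprumont \cite{rs}.

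\begin{lemma}\label{l-count}
Let $V$ be a finite vector space, $H\leq \mathrm{GL}(V)$ an irreducible group, and $N$ a nilpotent normal subgroup of $H$. Then the set
$B=\{g\in N\mid\dim[V,g]\leq\frac1{100}\dim V\}$
has at most $|N|^{1/4}$ elements.
\end{lemma}

\begin{proof}
Write an irreducible $N$-submodule of $V$ as a module induced from a primitive irreducible module $W$ of its stabilizer $T\leq N$. We first check that every non-trivial $t\in\bar T=T/C_T(W)$ satisfies $\dim[W,t]\geq\frac12\dim W$. A maximal abelian normal subgroup $A$ of $\bar T$ is self-centralizing. It acts homogeneously on $W$ by primitivity, so its non-trivial elements have no non-zero fixed points. If $t\notin A$, then $1\neq[t,a]\in A$ for some $a\in A$. Hence $C_W(t)\cap C_W(t^a)=0$, as required.

By Clifford's theorem, $V=Wh_1\oplus\dots\oplus Wh_s$ for some $h_j\in H$, with $N$ permuting the summands. For every $h\in H$ the subspaces $Wh_jh$ form another such decomposition. Let $g\in B$. Any orbit of $g$ on these summands, other than a single summand centralized by $g$, contributes at least half of its dimension to $[V,g]$. So $g$ centralizes all but at most $s/50$ of the summands.

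Now consider the faithful transitive action of $H$ on the right cosets of $C_H(W)$. An element fixes $C_H(W)h$ exactly when it centralizes $Wh$. Averaging over $h$, we see that each $g\in B$ moves at most $1/50$ of the points. Let $g$ be uniformly distributed on $B$. Since $B$ is a normal subset of $H$, every point is moved by $g$ with probability at most $1/50$.

Choose points $\omega_1,\dots,\omega_r$ whose successive stabilizers form a chain $N=N_0>N_1>\dots>N_r=1$, and put $n_i=|N_{i-1}:N_i|\geq2$. The element $g$ is determined by the points $\omega_i^g$. Given $\omega_1^g,\dots,\omega_{i-1}^g$, there are at most $n_i$ possibilities for $\omega_i^g$. The indicator of an event of probability at most $1/50$ has binary entropy less than $1/5$. Revealing first whether $\omega_i$ is moved and then its image, we obtain from the chain rule for entropy
\[
\log_2|B|\leq\sum_i\Big(\frac15+\frac1{50}\log_2n_i\Big)\leq\frac14\log_2|N|.\qedhere
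\]
\end{proof}

For the rest of the section, $G$ is a finite group, $F=F(G)$, and $F_2=F_2(G)$. We fix a chief series $1=G_0<G_1<\dots<G_t=G$ passing through $F=G_r$ and $F_2$, with factors $V_i=G_i/G_{i-1}$. For $y\in G$ put
$$\tau_i(y)=\begin{cases}|V_i|&\text{if $V_i$ is non-abelian or wide for $y$,}\\1&\text{otherwise,}\end{cases}\qquad\quad\tau(y)=\prod_{i=1}^t\tau_i(y).$$

\begin{prop}\label{p-mean}
The mean value of $\tau(y)^{-6}$ over $G$ is at most $|G:F|^{-1/12}$.
\end{prop}

\begin{proof}
Since $F$ centralizes all chief factors, we may regard the $\tau_i$ as functions on $\bar G=G/F$. Let $N=F_2/F$. For $y\in\bar G$ put
$$D=D(y)=\prod_qC_{O_q(N)}(y_{q'}).$$
The group $D\langle y\rangle$ is nilpotent, being the product of the pairwise commuting $q$-groups $O_q(D)\langle y_q\rangle$. So for $z=yd\in yD$ we have $z_{q'}=y_{q'}d_{q'}$. As $d_{q'}$ centralizes $O_q(N)$, it follows that $D(z)=D$. Hence the sets $yD(y)$ form a partition of $\bar G$, and it suffices to estimate the mean value over one such set $yD$.

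Let $\tau'$ be the product of the $\tau_i$ over the factors between $F$ and $F_2$. By Lemma~\ref{l-sink} and the covering of fixed points under coprime action, for $z\in yD$ the product of the $|\E_{V_i}(z)|$ over these factors equals $|N:D|$. The factors that are not wide contribute at most $|N|^{1/200}$ to this product. Therefore
\begin{equation}\label{e-up}
\tau'(z)^{-6}\leq\tau'(z)^{-1}\leq|N|^{1/200}/|N:D|\qquad\text{for }z\in yD.
\end{equation}

We turn to the factors below $F$. Put $N_0=N$, $N_i=C_{N_{i-1}}(V_i)$, and $m_i=|N_{i-1}:N_i|$ for $1\leq i\leq r$. By Lemma~\ref{l-pw} we have $m_i\leq|V_i|^{9/4}$ and $N_r=1$. Note that $\tau_i$ is constant on the cosets of $N_i$.

Let $V_i$ be a $p$-group. Suppose that $z,z'\in yD$ lie in the same coset of $N_{i-1}$ and that $V_i$ is wide for neither of them. Put $d=z^{-1}z'$. Then $d_p\in O_p(\bar G)$ acts trivially on $V_i$, while $d_{p'}=z_{p'}^{-1}z'_{p'}$ because $D\langle y\rangle$ is nilpotent. By Lemma~\ref{l-sink},
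$$\dim[V_i,d]\leq\dim\E_{V_i}(z)+\dim\E_{V_i}(z')\leq\tfrac1{100}\dim V_i.$$
By Lemma~\ref{l-count} there are at most $m_i^{1/4}$ possibilities for $dN_i$. Consequently, the sum of $\tau_i^{-6}$ over the cosets of $N_i$ that meet $yD$ and lie in a given coset of $N_{i-1}$ is at most $m_i^{1/2}$. This is clear if $m_i=1$, and for $m_i\geq2$ the sum is at most
$$m_i^{1/4}+m_i|V_i|^{-6}\leq m_i^{1/4}+\tfrac18\leq m_i^{1/2}.$$
Summing successively for $i=r,r-1,\dots,1$, we obtain
\begin{equation}\label{e-low}
\sum_{z\in yD}\ \prod_{i=1}^r\tau_i(z)^{-6}\leq|N|^{1/2}.
\end{equation}

The non-abelian factors contribute $\nu(G)=\nu(\bar G)$ to $\tau$. By \eqref{e-up} and \eqref{e-low}, the mean value of $\tau^{-6}$ over $yD$ is at most
$$\nu(\bar G)^{-6}|N|^{1/200-1/2}\leq(\nu(\bar G)|N|)^{-1/3}.$$
It remains to apply Lemma~\ref{l-ord} to $\bar G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
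Let $x,y$ be independent uniform elements of $G$, and let $\chi_i$ be the indicator of the event $[x,\,{}_ny]\in gG_i$. The values $\chi_i$ and $\tau_j(y)$ for $j\geq i$ depend only on the cosets $xG_i$ and $yG_i$. By Proposition~\ref{p-chief} applied to $G/G_{i-1}$, the conditional expectation of $\chi_{i-1}$ given these cosets is at most $\chi_i\tau_i(y)^{-b}$. Hence
$$\mathbb E\Big(\chi_{i-1}\prod_{j\geq i}\tau_j(y)^b\Big)\leq\mathbb E\Big(\chi_i\prod_{j>i}\tau_j(y)^b\Big)\qquad(1\leq i\leq t),$$
and so $\mathbb E(\chi_0\tau^b)\leq1$. By H\"older's inequality and Proposition~\ref{p-mean},
\[
\pr_n(G,g)=\mathbb E\chi_0\leq\big(\mathbb E(\chi_0\tau^b)\big)^{\frac6{b+6}}\big(\mathbb E\,\tau^{-6}\big)^{\frac b{b+6}}\leq|G:F|^{-\frac b{12(b+6)}}.\qedhere
\]
\end{proof}

\section{Completion of the proof for the 2-Engel word}\label{s-two}

The proofs of Theorems~\ref{t-two} and~\ref{t-long} begin with the same reduction.

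\begin{lemma}\label{l-dens}
Let $G$ be a profinite group with $\pr_n(G,g)>0$, and let $\eta>0$. Then $F(G)$ is open. Moreover, there are an open normal subgroup $N\leq F(G)$ and cosets $\mathcal X,\mathcal Y$ of $N$ such that the following holds in every quotient of $G$ by an open normal subgroup contained in $N$, where we keep the same letters for the images.
\begin{itemize}
\item[\rm (a)] The proportion of pairs in $\mathcal X\times\mathcal Y$ with $[x,\,{}_ny]\neq g$ is less than $\eta$.
\item[\rm (b)] If $V=A/B$ is abelian, where $B\leq A\leq N$ are normal in $G$, then the proportion of pairs in $\mathcal X\times\mathcal Y$ with $\delta_n\neq0$ on $V$ is less than $2\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
As the open normal subgroup $K$ decreases, so does the inverse image of $F(G/K)$. These inverse images have bounded index by Theorem~\ref{t-main}, so their intersection $F(G)$ is open.

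The set $Z$ of solutions of $[x,\,{}_ny]=g$ is closed, so its measure is the infimum of the measures of the sets $Z(N\times N)$. For a small enough open normal subgroup $N\leq F(G)$, the set $Z$ therefore has density greater than $1-\eta$ in $Z(N\times N)$, and hence in some coset $\mathcal X\times\mathcal Y$. This gives (a). If $\delta_n\neq0$ on $V$ for a pair $(x,y)$, then the same is true throughout $xA\times yA$, and at least half of the pairs in this coset are not solutions. This gives (b).
\end{proof}

The operator equations expressing $\delta_2=0$ were computed in \cite{djmn}, where they were used to show that $(y-1)^2=0$. We use a different consequence, which is linear in $y-1$.

\begin{lemma}\label{l-lin}
If $\delta_2=0$ on $V$, then in the endomorphism ring of $V$
\begin{equation}\label{e-lin}
(y-1)x=x^2(y-1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l-der}, $x_2$ acts trivially, so $x_1$ commutes with $y$ on $V$. Putting $u=0$ in \eqref{e-rec} gives $(1-xx_1)(y-1)+1-x_1=0$, that is, $y-x_1=x(y-1)x_1$. Since $y=y^xx_1$, we obtain $y^x-1=x(y-1)$, which is \eqref{e-lin}.
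\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-two}]
Apply Lemma~\ref{l-dens} with $\eta=1/25$. It suffices to show that $\gamma_7(N)=1$ in each of the finite quotients considered there, so we assume that $G$ is finite. Let $V=\gamma_4(N)/\gamma_8(N)$. Since $N$ is nilpotent, it is enough to prove that $[V,N,N,N]=0$. We compute with operators on $V$. Equation \eqref{e-lin} fails for a proportion less than $2\eta$ of the pairs in $\mathcal X\times\mathcal Y$.

Let $a,b\in N$, and suppose that \eqref{e-lin} holds for the pairs $(x,y)$, $(x,ya)$, $(x,yb)$, $(x,yab)$. Put $h=y^{-1}x^2y$. Subtracting the first equation from the others gives $Tx=hT$ for $T=a-1$, $b-1$, $ab-1$, and therefore also for $T=(a-1)(b-1)$. Thus
$$(a-1)(b-1)x=h(a-1)(b-1)=(a-1)x(b-1).$$
It follows that, for given $a,b\in N$,
\begin{equation}\label{e-com}
(a-1)(bx-xb)=0
\end{equation}
for all $x\in\mathcal X$ outside a subset of proportion less than $8\eta$.

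Let $a,b,e\in N$. As $24\eta<1$, there is $x\in\mathcal X$ such that \eqref{e-com} holds for the triples $(a,b,x)$, $(e,b,x)$, and $(a,b,ex)$. The first two give $(a-1)e(bx-xb)=0$. Using the third we obtain
$$(a-1)bex=(a-1)exb=(a-1)ebx.$$
Hence $N$ induces an abelian group on $W=[V,N]$. For given $a,b$, equation \eqref{e-com} therefore passes from one element $x$ to the whole coset $xN=\mathcal X$. So every element of $\mathcal X$ commutes with $N$ on $W$.

From now on we compute with operators on $W$. Let $a,b\in N$, and choose $(x,y)$ such that \eqref{e-lin} holds for $(x,y)$, $(xa,y)$, $(x,yb)$, $(xa,yb)$. The first two pairs give
$$x^2(y-1)a=(y-1)xa=x^2a^2(y-1),$$
so that $ya-a^2y=a-a^2$. In the same way the last two give $(ya-a^2y)b=a-a^2$. Hence $a(a-1)(b-1)=0$ on $W$. This means that $[W,N,N]=0$, as required.
\end{proof}

\section{Completion of the proof for longer Engel words}\label{s-long}

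We linearize the equation in the manner of Wilson and Zelmanov \cite{wz}. In place of a coset identity we use a base point $(x,y)$ chosen separately for each tuple of arguments.

\begin{proof}[Proof of Theorem~\ref{t-long}]
Apply Lemma~\ref{l-dens} with $\eta=2^{-n-2}$. Let $p>n$ be a prime not dividing $m$, and let $P$ be the Sylow $p$-subgroup of $N$. We pass to one of the finite quotients in that lemma and bound the class of $P$ independently of the quotient. Let $F$ be the image of $F(G)$, a nilpotent normal subgroup of index $m$ containing $N$.

Consider the Lie algebra $L=\bigoplus_kL_k$ over $\mathbb F_p$, where $L_k=\gamma_k(P)/\gamma_{k+1}(P)\gamma_k(P)^p$. Let $L_k^j$ be the span of the commutators $[u_1,\dots,u_k]$ with $u_i\in[L_1,\,{}_{j_i}F]$ and $\sum j_i\geq j$. These subspaces are $G$-invariant and vanish for large $j$. They satisfy $[L_k^j,L_{k'}^{j'}]\subseteq L_{k+k'}^{j+j'}$ and $[L_k^j,F]\subseteq L_k^{j+1}$. Hence $G/F$ acts on the Lie algebra
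$$M=\bigoplus_{k,j}L_k^j/L_k^{j+1},$$
which is generated by its components with $k=1$. If $M$ has class at most $s$, then $L_{s+1}=0$, and $P$ has class at most $s$.

By Lemma~\ref{l-dens}(b) and Proposition~\ref{p-rank}, some $y\in\mathcal Y$ has $\E_{L_1}(y)=0$. It induces a $p$-element on $M$, which is trivial since $p$ does not divide $m$. So $\mathcal Y$ acts trivially on $M$. Let $\f$ be the automorphism of $M$ induced by $\mathcal X$; then $\f^m=1$.

\begin{lemma}\label{l-id}
For all $a_0,\dots,a_n\in M$ we have
\begin{equation}\label{e-id}
\sum_{\sigma\in S_n}[a_0,a_{\sigma(1)}^{\f},a_{\sigma(2)},\dots,a_{\sigma(n)}]=0.
\end{equation}
\end{lemma}

\begin{proof}
In the free group on $X,Y,A_0,\dots,A_n$, the normal closure $R$ of $A_0,\dots,A_n$ is free on the conjugates $A_i^h$ with $h\in\langle X,Y\rangle$. Put $B=A_1\cdots A_n$ and
$$w_{-1}=[X,\,{}_nY]^{-1}[XA_0,\,{}_n\,YB],\qquad w_i=w_{i-1}\cdot(w_{i-1}|_{A_i=1})^{-1}\quad(0\leq i\leq n).$$
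The word $w=w_n$ lies in $R$ and becomes trivial when any one $A_i$ is replaced by $1$. By Higman's collecting argument (see \cite[Ch.~3, \S\,3]{hn}), it is a product of commutators in the $(A_i^h)^{\pm1}$, each involving all the indices $0,\dots,n$. Its image $\ell$ in $\gamma_{n+1}(R)/\gamma_{n+2}(R)$ is thus a Lie polynomial in the $A_i^h$, with every index occurring once in each monomial.

We compute $\ell$ after the substitution $Y=1$. Write $X_i=[X,\,{}_iB]$ and $[XA_0,\,{}_iB]=X_iD_i$. Then $D_0=A_0$ and $D_{i+1}=[(B^{-1})^{X_i},D_i]^B$. Here $X_0=X$, and $X_i\in R$ for $i\geq1$. Hence
$$w_0\equiv D_n\equiv[A_0,B^X,\,{}_{n-1}B]\pmod{\gamma_{n+2}(R)}.$$
The remaining steps extract the multilinear part, so
$$\ell|_{Y=1}=\sum_{\sigma\in S_n}[A_0,A_{\sigma(1)}^X,A_{\sigma(2)},\dots,A_{\sigma(n)}].$$

It suffices to prove \eqref{e-id} for $a_i\in L_{k_i}^{j_i}/L_{k_i}^{j_i+1}$. Let $g_i\in\gamma_{k_i}(P)$ represent $a_i$. Since $2^{n+1}\eta<1$, there is $(x,y)\in\mathcal X\times\mathcal Y$ such that
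$$[xg_0^{e_0},\,{}_n\,yg_1^{e_1}\cdots g_n^{e_n}]=g\qquad\text{for all }e_0,\dots,e_n\in\{0,1\}.$$
Then $w(x,y,g_0,\dots,g_n)=1$. The commutators in $w$ with more than $n+1$ entries take values in $\gamma_{k+1}(P)$, where $k=\sum k_i$. So the corresponding value of $\ell$ in $L_k$ is zero. Passing to $M$, on which $y$ acts trivially and $x$ acts as $\f$, we obtain \eqref{e-id}.
\end{proof}

We return to the proof of the theorem. Adjoin the $m$th roots of unity to the ground field; the multilinear identity \eqref{e-id} is preserved. The eigenspaces of $\f$ now define a $\mathbb Z/m\mathbb Z$-grading. If $b^\f=\zeta b$, then \eqref{e-id} gives $n!\,\zeta\,[a,\,{}_nb]=0$, and so $[a,\,{}_nb]=0$ because $p>n$. Thus Lemma~\ref{l-lie} applies.

Part (a) follows from Lemma~\ref{l-lie}(b), on taking $k\geq\max\{m,n\}$. If the original profinite group is finitely generated, then its open subgroup $N$ has a finite number $d$ of generators. Then $\dim L_1\leq d$ in every finite quotient, and our algebra is generated by at most $d$ eigenvectors of $\f$. Lemma~\ref{l-lie}(a) bounds the class of $P$ in terms of $d,m,n,p$, which proves~(b).
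\end{proof}

\end{document}
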